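\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{Discussion}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\socdeg}{socdeg}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\gr}{gr}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
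\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathbf H}
\newcommand{\ua}{\underline a}
\newcommand{\uz}{\underline z}
\newcommand{\uy}{\underline y}
\newcommand{\ul}{\underline\ell}

\title[Level $K$-Algebras in Arbitrary Characteristic]
{The Inverse System of Level $K$-Algebras in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Macaulay's inverse system, level $K$-algebras, socle type, minimal reductions, positive characteristic}
\subjclass[2020]{Primary: 13H10; Secondary: 13A30, 13E10, 13J05}

\begin{document}

\begin{abstract}
Masuti and Tozzo \cite{MT18} described the inverse systems of the $d$-dimensional level quotients of $K[\![x_1,\ldots,x_m]\!]$ of type $\tau$ when $K$ has characteristic zero, and left open whether this hypothesis is needed. We prove that over an infinite field of positive characteristic their correspondence holds if and only if $\tau=1$ or $m-d\le 2$. We also give a correspondence which is valid in every characteristic and for every socle type, and whose admissibility conditions do not involve general elements. For a single level algebra, the original description remains valid when the characteristic is at least the reduction number minus the index of nilpotency. Numerical semigroup rings show that this bound is sharp for every prime.
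\end{abstract}

\maketitle

\section{Introduction}

Artinian level algebras have a simple description through Macaulay's inverse system. By the work of Emsalem \cite{Ems78} and Iarrobino \cite{Iar84}, they are dual to the modules generated by polynomials of one degree with linearly independent leading forms. In positive dimension the inverse system is no longer finitely generated. Its structure was found by Elias and Rossi \cite{ER17} for Gorenstein algebras, and by Masuti and Tozzo \cite[Theorem 4.14]{MT18} for level algebras. The latter theorem matches the level algebras of dimension $d$ and type $\tau$ with the \emph{$L_d^\tau$-admissible} submodules of the divided power ring.

\vskip 2mm
For graded algebras that theorem holds in every characteristic. For local algebras it assumes characteristic zero, because the proof uses the formula of Huneke and Trung \cite{HT05} for the core of the maximal ideal. Two problems are recorded right after it: to decide whether the assumption can be removed, and to understand the inverse system of an arbitrary local Cohen--Macaulay algebra.

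In characteristic $p>0$ the core formula is known for one-dimensional or Gorenstein rings when $p$ exceeds the reduction number \cite[Theorems 3.4 and 4.5]{PU05}. It is also known over a perfect field when the tangent cone has embedding dimension at most one at its minimal primes \cite[Theorem 3.3]{FPU08}. It fails in general \cite[Example 4.9]{PU05}, but this does not decide the first problem. The second problem was taken up by Schulze and Tozzo \cite{ST19} by means of inverse limits. Their description is relative to a fixed regular sequence and does not single out the level algebras. It also contains a degree condition which is not automatic (see Discussion \ref{disc}). In this paper we settle the first problem, and we solve the second one for each socle type.

\vskip 2mm
In Section \ref{sec:socle} we compare the general Artinian reductions of a local Cohen--Macaulay algebra with the generic one. Section \ref{sec:dp} contains the facts on divided power rings that we need.

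\vskip 2mm
In Section \ref{sec:main} we sum the infinitely many generators of the inverse system into finitely many polynomials with power series coefficients, and show that these generate the inverse system of the generic Artinian reduction. This leads to Theorem \ref{thm:main}, a one-to-one correspondence for the algebras of any given dimension and socle type over any infinite field. Unlike $L_d^\tau$-admissibility, its conditions do not ask that a sequence be general for the algebra that is being constructed.

\vskip 2mm
In Section \ref{sec:charp} we determine the exact range of the theorem of Masuti and Tozzo. For quotients of $K[\![x_1,\ldots,x_m]\!]$, it holds if and only if $\operatorname{char}K=0$, or $\tau=1$, or $m-d\le2$ (Theorem \ref{thm:range}). A single level algebra with reduction number $r$ and index of nilpotency $s$ has an $L_d^\tau$-admissible inverse system whenever $p\ge r-s$ or $s\le 2$ (Corollary \ref{cor:single}).

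\vskip 2mm
Section \ref{sec:ex} contains the counterexamples. The first has codimension three and exists for every $p>0$, $d\ge1$ and $\tau\ge2$. The second is a numerical semigroup ring with $s=3$ and $r-s=p+1$, so both of the above bounds are sharp. No proof relies on a computer calculation.

\section{Socle Type of Cohen--Macaulay $K$-algebras}\label{sec:socle}

Throughout, $K$ is an infinite field of characteristic $p\ge0$ and $R=K[\![x_1,\ldots,x_m]\!]$ has maximal ideal $\M$. Unless otherwise stated, $A=R/I$ is Cohen--Macaulay of dimension $d>0$ and multiplicity $e$, with maximal ideal $\m$ and associated graded ring $G=\gr_\m(A)$. We put $\one=(1,\ldots,1)\in\N_+^d$ and $|\nn|=n_1+\cdots+n_d$, and $\ee_i$ is the $i$th unit vector. For a sequence $\uz=z_1,\ldots,z_d$ we write $(\uz^\nn)$ for the ideal $(z_1^{n_1},\ldots,z_d^{n_d})$, and $\uz^{\nn-\one}$, without parentheses, for the product $z_1^{n_1-1}\cdots z_d^{n_d-1}$.

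A minimal reduction $J$ of $\m$ is generated by $d$ elements whose classes in $G_1$ are a system of parameters of $G$, and $A/J$ has length $e$ (see \cite[Chapters 8 and 11]{HS06}). These elements lift to part of a regular system of parameters of $R$, and we use the same letters for the lifts. The \emph{reduction number} $r(A)$ is the least $r$ such that $\m^{r+1}=J\m^r$ for some minimal reduction $J$.

The \emph{socle type} of an Artinian local ring $(B,\mathfrak n)$ is the function
\[
E(i)=\operatorname{length}\,(\Soc B\cap\mathfrak n^i)/(\Soc B\cap \mathfrak n^{i+1}),
\]
and $\socdeg B$ is the largest $s$ with $\mathfrak n^s\neq0$. The ring $B$ is \emph{level} if $\Soc B=\mathfrak n^s$, that is, if $E$ is supported in one degree.

\begin{definition}
Let $z_1,\ldots,z_m$ be a regular system of parameters of $R$. Let $\LL\supseteq K$ be a field containing $dm$ elements $t_{ik}$ that are algebraically independent over $K$, and put $\zeta_i=\sum_{k=1}^m t_{ik}z_k$ for $i=1,\ldots,d$. We call
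\[
A^{\rm gen}=\LL[\![z_1,\ldots,z_m]\!]/(I,\zeta_1,\ldots,\zeta_d)
\]
a \emph{generic Artinian reduction} of $A$.
\end{definition}

Elias and Iarrobino \cite{EI87} proved, with their own notion of generality, that general Artinian reductions have a common socle type. Mantero and Xie \cite{MX16} proved the analogous fact for Hilbert functions. We need the following form of these results.

\begin{proposition}\label{prop:generic}
The ring $A^{\rm gen}$ has length $e$. There is a dense open set $U\subseteq(\m/\m^2)^d$ such that every sequence $\ua=a_1,\ldots,a_d$ in $\m$ with class in $U$ generates a minimal reduction, and $A/(\ua)$ has the same socle type as $A^{\rm gen}$.
\end{proposition}

\begin{proof}
The ring $\cA=(A/\m^{e+1})[t]/(\zeta_1,\ldots,\zeta_d)$ is finite over $K[t]=K[t_{ik}]$. Let $M$ be a finite $\cA$-module. By generic freeness, there is $0\ne f\in K[t]$ such that $M_f$ is free over $K[t]_f$. Let $\alpha=(\alpha_{ik})\in A^{dm}$ have residue $c\in K^{dm}$ with $f(c)\ne0$. We claim that
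\begin{equation}\label{eq:length}
\dim_K M/(t-\alpha)M=\dim_K M/(t-c)M=\dim_\LL M\otimes_{K[t]}\LL .
\end{equation}
The second equality is clear. For the first, localize at $(\m,t-c)$, the only prime of $\cA$ containing $(t-\alpha)$ or $(t-c)$. Then $M$ is zero or Cohen--Macaulay of dimension $dm$, so the two lengths are the multiplicities on $M$ of the parameter ideals $(t-\alpha)$ and $(t-c)$. These ideals agree modulo the nilpotent ideal $\m\cA$. Hence they have the same integral closure and the same multiplicity.

Apply \eqref{eq:length} to $\cA$, to the modules $\cA/\m^i\cA$, and to the cokernels of the maps
\[
\cA\longrightarrow \cA^m\oplus\cA/\m^i\cA,\qquad g\longmapsto(z_1g,\ldots,z_mg,g)\qquad(0\le i\le e+1).
\]
Put $a_i=\sum_k\alpha_{ik}z_k$. After base change to either of the rings
\[
\cA/(t-\alpha)=A/(\m^{e+1}+(\ua)),\qquad \cA\otimes_{K[t]}\LL=A^{\rm gen}/\m^{e+1}A^{\rm gen},
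\]
the kernel of the $i$th map is the intersection of the socle with the $i$th power of the maximal ideal. Its length is determined by the lengths of the source, the target and the cokernel, all of which commute with base change. So for $c$ in a dense open subset of $K^{dm}$ the two rings have the same length and socle type.

Shrink this subset so that $(\ua)$ is a minimal reduction. Then the first ring is $A/(\ua)$, of length $e$. Thus the second has length $e$, and $\m^eA^{\rm gen}=0$ by Nakayama's lemma. Finally, let $U$ be the image of the subset under the linear surjection $K^{dm}\to(\m/\m^2)^d$. Every sequence with class in $U$ arises from some $\alpha$ as above.
\end{proof}

Since dense open sets meet, this socle type depends only on $A$. We call a sequence $\ua$ as in Proposition \ref{prop:generic} \emph{general}.

\begin{definition}[{\cite{EI87}, \cite{MX16}, \cite{MT18}}]
Let $\ua$ be general. The \emph{socle type} of $A$ is that of $A/(\ua)$, and the \emph{index of nilpotency} of $A$ is $s(A)=\socdeg A/(\ua)$. We say that $A$ is \emph{level} if $A/(\ua)$ is level.
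\end{definition}

\section{Divided Power Rings and Compatible Families}\label{sec:dp}

We identify the divided power ring $\D=K_{DP}[X_1,\ldots,X_m]$ with the space of $K$-linear maps $F\colon R\to K$ that vanish on a power of $\M$. Contraction is then given by $(f\circ F)(g)=F(fg)$. One has $\deg F\le s$ if and only if $\M^{s+1}\circ F=0$, and the \emph{leading form} of a polynomial of degree $s$ is the functional it induces on $\M^s/\M^{s+1}$. None of this depends on the coordinates.

By Matlis duality, $I\mapsto I^\perp=(0:_\D I)$ and $W\mapsto\ann_R(W)$ are inverse bijections between the ideals of $R$ and the submodules of $\D$. Suppose that $B=R/I$ is Artinian and $W=I^\perp=\Hom_K(B,K)$. The subspace of $W$ orthogonal to $\Soc B\cap\M^iB$ is $\M\circ W+W\cap\D_{\le i-1}$. So the socle type of $B$ is
\[
E_W(i):=\dim_K\frac{\M\circ W+W\cap \D_{\le i}}{\M\circ W+W\cap\D_{\le i-1}} .
\]
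In particular, $B$ is level of type $\tau$ and socle degree $s$ if and only if $W$ is generated by $\tau$ polynomials of degree $s$ with linearly independent leading forms. In that case every minimal generating set has this property (see \cite{Ems78}, \cite{Iar84}).

Let $z_1,\ldots,z_m$ be a regular system of parameters of $R$, and put $\uz=z_1,\ldots,z_d$ and $P=K[\![\uz]\!]$. A \emph{linear form} will mean a $K$-linear combination of $z_1,\ldots,z_m$.

\begin{definition}
A family $H=(H_\nn)_{\nn\in\N_+^d}$ in $\D$ is \emph{compatible} with $\uz$ if $z_i\circ H_\nn=H_{\nn-\ee_i}$ when $n_i>1$, and $z_i\circ H_\nn=0$ when $n_i=1$. Given compatible families $H^1,\ldots,H^\tau$, we write $W_\nn$ for the submodule generated by $H^1_\nn,\ldots,H^\tau_\nn$.
\end{definition}

These families were introduced in \cite{ER17}, and were viewed as elements of an inverse limit in \cite{ST19}. If $R/I$ is finite over $P$, the formula
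\begin{equation}\label{eq:phi}
\varphi(f)=\sum_{\nn\in\N^d_+}H_\nn(f)\,\uz^{\nn-\one}
\end{equation}
identifies the compatible families in $I^\perp$ with the elements $\varphi$ of $\omega_{R/I}:=\Hom_P(R/I,P)$. Indeed, compatibility says that $\varphi(z_if)=z_i\varphi(f)$. Conversely, the coefficient of $\uz^{\nn-\one}$ in a $P$-linear map vanishes on the $\M$-primary ideal $I+(\uz^\nn)$, so it lies in $I^\perp$. The next lemma is a short form of arguments from \cite{ER17}, \cite{MT18} and \cite{ST19}, with no reference to degrees.

\begin{lemma}\label{lem:CM}
{\rm(a)} Let $\uz$ be a system of parameters of $A$, and let $H^1,\ldots,H^\tau$ generate $\omega_A$. Then $W_\nn=(I+(\uz^\nn))^\perp$ for all $\nn$, and $I^\perp=\bigcup_\nn W_\nn$. If the $H^j$ generate $\omega_A$ minimally, then the $H^j_\nn$ generate $W_\nn$ minimally and $\tau$ is the type of $A$.

{\rm(b)} Let $W\neq0$ be the submodule of $\D$ generated by the members of compatible families $H^1,\ldots,H^\tau$, and suppose that $(0:_W(\uz))=W_\one$. Then $A=R/\ann_R(W)$ is Cohen--Macaulay of dimension $d$, the sequence $\uz$ is a system of parameters of $A$, and the $H^j$ generate $\omega_A$.
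\end{lemma}

\begin{proof}
(a) The $P$-module $A$ is free. The ring $P/(\uz^\nn)$ is Gorenstein, and its $K$-dual is generated by the coefficient of $\uz^{\nn-\one}$. Hence $H\mapsto H_\nn$ induces
\[
\omega_A/(\uz^\nn)\omega_A=\Hom_P(A,P/(\uz^\nn))\cong\Hom_K(A/(\uz^\nn),K)=(I+(\uz^\nn))^\perp .
\]
Every element of $\D$ is killed by some $(\uz^\nn)$, and the assertions follow.

(b) The dual of $A/(\uz)$ is $W_\one$, so $A/(\uz)$ has finite dimension $\nu>0$. Lift a basis to $b_1,\ldots,b_\nu\in A$. By completeness these elements generate $A$ over $P$. Write the dual basis of $W_\one$ as $\sum_j g_{kj}\circ H_\one^j$ with $g_{kj}\in R$, for $k=1,\ldots,\nu$. Let $\psi_k\in\omega_A$ correspond to the family $\sum_jg_{kj}\circ H^j$. The matrix $(\psi_k(b_l))$ is the identity modulo $(\uz)$, hence invertible. So the $b_l$ form a $P$-basis of $A$, and the $\psi_k$ form a $P$-basis of $\omega_A$.
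\end{proof}

\section{Inverse System of $K$-algebras with Given Socle Type}\label{sec:main}

We first compute the inverse system of a generic Artinian reduction. The answer suggests a notion of admissible module, for which we then prove the correspondence.

Keep the notation of Section \ref{sec:dp}. Let $t=(t_{ik})$ be $dm$ indeterminates, let $\LL$ be the fraction field of $K[\![t]\!]$, and put $\ell_i=\sum_{k=1}^mt_{ik}z_k$ for $i=1,\ldots,d$. The \emph{generic series} of a compatible family $H$ is
\[
\HH=\sum_{\nn\in\N_+^d}\ell_1^{n_1-1}\cdots\ell_d^{n_d-1}\circ H_\nn\ \in\ \D[\![t]\!].
\]
The summand indexed by $\nn$ is homogeneous of degree $n_i-1$ in the $i$th row of $t$, so different summands do not cancel. Setting $t=0$ gives $H_\one$. We say that $\HH$ is a \emph{polynomial} if its coefficients in $\D$ have bounded degree. It then lies in $\D\otimes_KK[\![t]\!]$, hence in the divided power ring $\D_\LL$ over $\LL$, on which $R_\LL=\LL[\![z_1,\ldots,z_m]\!]$ acts.

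\begin{proposition}\label{prop:series}
Let $\uz$ be a system of parameters of $A$, and let $H^1,\ldots,H^\tau$ generate $\omega_A$. Then $\HH^1,\ldots,\HH^\tau$ are polynomials if and only if $(\uz)$ is a reduction of $\m$. In this case they generate the inverse system of the generic Artinian reduction
\[
R_\LL/(I,z_1-\ell_1,\ldots,z_d-\ell_d).
\]
\end{proposition}

\begin{proof}
Suppose that $\m^{r+1}=(\uz)\m^r$. Then $\m^{r+1+|\nn|-d}\subseteq(\uz)^{|\nn|-d+1}\subseteq(\uz^\nn)$. Thus $\deg H^j_\nn\le r+|\nn|-d$, and $\HH^j$ has degree at most $r$.

Now suppose that the $\HH^j$ are polynomials. They are killed by $I$, and compatibility gives
\[
z_i\circ\HH^j=\sum_{\nn\,:\,n_i>1}\ul^{\nn-\one}\circ H^j_{\nn-\ee_i}=\ell_i\circ\HH^j .
\]
So they lie in the inverse system $W^{\rm gen}\subseteq\D_\LL$ of the displayed ring. The coefficients of the forms $z_i-\ell_i$ are algebraically independent over $K$, so $\dim_\LL W^{\rm gen}=e$ by Proposition \ref{prop:generic}.

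Let $\nu$ be the length of $A/(\uz)$. It is the multiplicity of the ideal $(\uz)$, so $\nu\ge e$. Choose $g_{kj}\in R$ such that the $\nu$ elements $\sum_jg_{kj}\circ H^j_\one$ form a basis of $W_\one$. The elements $\sum_jg_{kj}\circ\HH^j$ of $W^{\rm gen}$ have coefficients in $K[\![t]\!]$ and specialize to this basis at $t=0$. Hence they are linearly independent over $\LL$. It follows that $\nu=e$ and that they span $W^{\rm gen}$. By Rees's theorem \cite[Theorem 11.3.1]{HS06}, an $\m$-primary ideal of $A$ of multiplicity $e$ is a reduction of $\m$.
\end{proof}

\begin{corollary}\label{cor:s}
Let $(\uz)$ be any minimal reduction of $\m$, and let $H^1,\ldots,H^\tau$ generate $\omega_A$.

{\rm(a)} The number $s(A)$ is the least $s$ such that
\[
y_1^{n_1-1}\cdots y_d^{n_d-1}\,\m^{s+1}\subseteq(\uz^\nn)
\]
for all $\nn\in\N^d_+$ and all linear forms $y_1,\ldots,y_d$. The inclusion is equivalent to $\deg(\uy^{\nn-\one}\circ H^j_\nn)\le s$ for all $j$.

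{\rm(b)} If $A/(\uz)$ is level of socle degree $s(A)$, then $A$ is level.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:generic} and \ref{prop:series}, $s(A)=\max_j\deg\HH^j=\max_{j,\nn}\deg(\ul^{\nn-\one}\circ H^j_\nn)$. Each summand is a polynomial in $t$. As $K$ is infinite, it has degree at most $s$ in $\D$ if and only if all its specializations over $K$ do. Together with Lemma \ref{lem:CM}(a) this proves (a).

For (b), take the $H^j$ to be minimal generators. The parts of degree $s(A)$ of the $\HH^j$ are linearly independent at $t=0$, hence over $\LL$. So the generic Artinian reduction is level.
\end{proof}

\begin{definition}\label{def:adm}
Let $E\colon\N\to\N$ be a non-zero function of finite support, and put $\tau=\sum_iE(i)$. A submodule $W\subseteq\D$ is \emph{$(d,E)$-admissible} if it is generated by the members of families $H^1,\ldots,H^\tau$, compatible with the first $d$ elements $\uz$ of some regular system of parameters of $R$, such that:
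\begin{enumerate}
\item[(A1)] every element of $W$ killed by $z_1,\ldots,z_d$ lies in $W_\one$;
\item[(A2)] $\HH^1,\ldots,\HH^\tau$ are polynomials, and the submodule $W'\subseteq\D_\LL$ that they generate has $E_{W'}=E$.
\end{enumerate}
\end{definition}

If $E$ is supported in one degree $s$, then (A2) says that the $\HH^j$ have degree $s$ and linearly independent leading forms, exactly as in the Artinian case.

\begin{theorem}\label{thm:main}
Let $K$ be an infinite field of any characteristic, and let $0<d\le m$. The maps $I\mapsto I^\perp$ and $W\mapsto\ann_R(W)$ give a one-to-one correspondence between
\begin{enumerate}
\item[(1)] the Cohen--Macaulay algebras $R/I$ of dimension $d$ and socle type $E$;
\item[(2)] the $(d,E)$-admissible submodules of $\D$.
\end{enumerate}
Any minimal reduction of the maximal ideal of $R/I$ may serve as $\uz$. The level algebras of type $\tau$ and index of nilpotency $s$ correspond to the modules generated by $\tau$ compatible families which satisfy {\rm(A1)} and
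\begin{enumerate}
\item[(A2$'$)] $H_\one^1,\ldots,H^\tau_\one$ have degree $s$ and linearly independent leading forms, and
\[
\deg\big(y_1^{n_1-1}\cdots y_d^{n_d-1}\circ H^j_\nn\big)\le s
\]
for all $j$, all $\nn$ and all linear forms $y_1,\ldots,y_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A=R/I$ be as in (1). Its type is $\tau=\sum_iE(i)$. Choose a minimal reduction $(\uz)$ and minimal generators $H^1,\ldots,H^\tau$ of $\omega_A$. By Lemma \ref{lem:CM}(a), their members generate $I^\perp$ and (A1) holds. Condition (A2) follows from Propositions \ref{prop:series} and \ref{prop:generic}.

Conversely, let $W$ be $(d,E)$-admissible. By Lemma \ref{lem:CM}(b), $A=R/\ann_R(W)$ is Cohen--Macaulay of dimension $d$ and the $H^j$ generate $\omega_A$. By Proposition \ref{prop:series}, $W'$ is the inverse system of a generic Artinian reduction of $A$. So $A$ has socle type $E$. The two maps are inverse to each other by Matlis duality.

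If $A$ is level and $\uz$ is general, then (A2$'$) holds with $s=s(A)$ by Corollary \ref{cor:s}(a). Conversely, assume (A1) and (A2$'$). By Lemma \ref{lem:CM}, $A$ is Cohen--Macaulay of dimension $d$ and $A/(\uz)$ is level of type $\tau$ and socle degree $s$. The $\HH^j$ have degree $s$, so $(\uz)$ is a minimal reduction by Proposition \ref{prop:series}. Corollary \ref{cor:s} now shows that $s(A)=s$ and that $A$ is level.
\end{proof}

In characteristic zero the products $\uy^{\nn-\one}$ span the forms of degree $|\nn|-d$. The inequality in (A2$'$) then reads $\deg H^j_\nn\le s+|\nn|-d$, and we recover the degrees found in \cite{MT18} without using the core. In characteristic $p$ the products can span less, and the next section measures the effect of this.

\section{Level $K$-algebras in Positive Characteristic}\label{sec:charp}

We restate \cite[Definition 4.7]{MT18} in our notation.

\begin{definition}
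A non-zero submodule $W\subseteq\D$ is \emph{$L_d^\tau$-admissible with respect to $\uz$} if it is generated by the members of compatible families $H^1,\ldots,H^\tau$ such that, for every $\nn$:
\begin{enumerate}
\item[(L1)] $H^1_\nn,\ldots,H^\tau_\nn$ have the same degree and linearly independent leading forms;
\item[(L2)] if $n_i>1$, every element of $W_\nn$ killed by $z_i^{n_i-1}$ lies in $W_{\nn-\ee_i}$.
\end{enumerate}
It is \emph{$L_d^\tau$-admissible} if this holds for a sequence $\uz$ that is general for $R/\ann_R(W)$.
\end{definition}

This is the sense in which generality is used in the proofs of \cite{MT18}. Our counterexamples do not depend on the choice of an open set, because they fail to be admissible with respect to every minimal reduction.

\begin{lemma}\label{lem:L}
Let $I$ be any proper ideal of $R$. Then $I^\perp$ is $L_d^\tau$-admissible with respect to $\uz$ if and only if $A=R/I$ is Cohen--Macaulay with system of parameters $\uz$, and $A/(\uz^\nn)$ is level of type $\tau$ for every $\nn$.
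\end{lemma}

\begin{proof}
Assume admissibility. An element of $I^\perp$ killed by $\uz$ lies in some $W_\nn$, and repeated use of (L2) puts it in $W_\one$. So Lemma \ref{lem:CM} applies and gives $W_\nn=(I+(\uz^\nn))^\perp$. Now (L1) says that $A/(\uz^\nn)$ is level of type $\tau$. For the converse, take minimal generators of $\omega_A$. Both conditions follow from Lemma \ref{lem:CM}(a).
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $J=(\uz)$ be a minimal reduction of $\m$. The number
\[
\sigma(A):=\sup_{\nn\in\N^d_+}\big(\socdeg A/(\uz^\nn)-|\nn|+d\big)
\]
is the least $\sigma\ge0$ such that $\m^{\sigma+k}\subseteq J^k$ for all $k\ge0$. It does not depend on $\uz$, and
\[
s(A)\le\sigma(A)\le r(A).
\]
\end{lemma}

\begin{proof}
For $k\ge1$ we have $J^k=\bigcap_{|\nn|=k+d-1}(\uz^\nn)$, since this holds in $P$ and $A$ is free over $P$. This proves the first assertion.

Let $\ua$ generate another minimal reduction, and fix $\nn$. The initial forms of $a_1^{n_1},\ldots,a_d^{n_d}$ are a system of parameters of $G$, so $\m^N=\sum_ja_j^{n_j}\m^{N-n_j}$ for $N\gg0$. Write $z_i^N=\sum_jc_{ij}a_j^{n_j}$ with $c_{ij}\in\m^{N-n_j}$. Then $\Delta=\det(c_{ij})$ lies in $\m^{dN-|\nn|}$. By the determinant formula for nested regular sequences, $(z_1^N,\ldots,z_d^N):\Delta=(\ua^\nn)$ (see \cite[2.3.9 and 2.3.10]{BH98}). So multiplication by $\Delta$ embeds $A/(\ua^\nn)$ in $A/(z_1^N,\ldots,z_d^N)$, and
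\[
\socdeg A/(\ua^\nn)-|\nn|\le\socdeg A/(z_1^N,\ldots,z_d^N)-dN .
\]
By symmetry, $\sigma(A)$ is independent of the reduction. Taking $\uz$ general and $\nn=\one$ gives $s(A)\le\sigma(A)$. If $\m^{r+1}=J\m^r$, then $\m^{r+k}\subseteq J^k$ for all $k$, so $\sigma(A)\le r(A)$.
\end{proof}

The first step of the next proof is the analogue, for $\m^{s+1}$, of an inclusion for the core due to Polini and Ulrich \cite[Theorem 4.4]{PU05}. Passing to the generic points of the tangent cone is in the spirit of \cite{FPU08}. The gain over those papers comes from the factor $\m^{s+1}$, which supplies products that are missing from the span of the powers $y^k$.

\begin{proposition}\label{prop:equal}
One has $\sigma(A)=s(A)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p=0$, or $p\ge r(A)-s(A)$;
\item[(b)] $m-d\le2$;
\item[(c)] $A$ is level and $s(A)\le2$.
\end{enumerate}
\end{proposition}

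\begin{proof}
Write $s,\sigma,r$ for the three invariants, and let $J=(\uz)$ be a minimal reduction.

\vskip 1mm
\noindent{\bf Claim 1:} $y^k\m^{s+1}\subseteq J^{k+1}$ for every linear form $y$ and every $k\ge0$.

By Corollary \ref{cor:s}(a), $y^k\m^{s+1}\subseteq(z_1^{k+1},z_2,\ldots,z_d)$. The same holds after any invertible $K$-linear change of $z_1,\ldots,z_d$. The intersection of all the resulting ideals of $P$ is $(\uz)^{k+1}$, because a non-zero form over an infinite field does not vanish on every line. Since $A$ is free over $P$, the claim follows.

\vskip 1mm
The ring $G$ is finite over the polynomial ring $K[\uz]$. Put $\Lambda=G\otimes_{K[\uz]}K(\uz)$, and let $\Lambda_i$ be the $K(\uz)$-span of the image of $G_i$. As $z_1$ is invertible in $\Lambda$, we have $\Lambda_i\subseteq\Lambda_{i+1}$.

\vskip 1mm
\noindent{\bf Claim 2:} If $\sigma>s$, the subspaces $y^k\Lambda_{s+1}$, for all linear forms $y$ and all $k\ge0$, do not span $\Lambda$.

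The inclusions $\m^{\sigma+k}\subseteq J^k$ induce a $K[\uz]$-linear map
\[
\theta\colon G_{\ge\sigma}=\bigoplus_{k\ge0}\m^{\sigma+k}/\m^{\sigma+k+1}\longrightarrow\bigoplus_{k\ge0}J^k/J^{k+1}.
\]
It is non-zero by the minimality of $\sigma$. Its target is a polynomial ring over $A/J$, and so is free over $K[\uz]$. Also $G/G_{\ge\sigma}$ has finite length. Hence $\theta$ induces a non-zero $K(\uz)$-linear map on $\Lambda$. Since $\sigma\ge s+1$, Claim 1 shows that this map kills each $y^k\Lambda_\sigma$, which contains $y^k\Lambda_{s+1}$. This proves Claim 2.

\vskip 1mm
(a) Suppose that $\sigma>s$, and choose $J$ with $\m^{r+1}=J\m^r$. Then $\Lambda_r=\Lambda$. Put $k=r-s-1\ge0$. Since $p=0$ or $k<p$, the multinomial coefficients of degree $k$ are non-zero in $K$, and the powers $y^k$ span $G_k$. So the subspaces $y^k\Lambda_{s+1}$ span $\Lambda_r$, contrary to Claim 2.

(b) Adding variables to $R$ and to $I$, we may assume that $m=d+2$. Put $v=z_{d+1}$ and $w=z_{d+2}$. By Claim 1 with $k=0$, the ideal $I$ contains an element congruent to $v^{s+1}$ modulo $(\uz)$. Its initial form $g\in K[\uz,v,w]$ is non-zero, has degree at most $s+1$, and vanishes in $G$.

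View $g$ as a polynomial in $v,w$ over $K(\uz)$, of total degree $\nu\le s+1$. Choose $c\in K$ such that its part of degree $\nu$ does not vanish at $(v,w)=(c,1)$, and put $y=v-cw$. Up to a scalar in $K(\uz)$, the polynomial $g$ is monic of degree $\nu$ in $w$ over $K(\uz)[y]$. So $\Lambda$ is spanned by the elements $y^kw^j$ with $k\ge0$ and $j<\nu$. Claim 2 gives $\sigma=s$.

(c) It suffices to prove $r\le s$. Take $\uz$ general. We use the algebraic independence of $z_1,\ldots,z_d$ in $G$. If $s=0$, then $\m=J$. If $s=1$, then $\m^2=J\cap\m^2=J\m$.

Let $s=2$, and write $f\in\m^3\subseteq J$ as $\sum_iz_iw_i$. Claim 1 with $k=1$ gives $\m f\subseteq J^2$. As $J/J^2$ is free over $A/J$ and $A/J$ is level, $w_i\in J:\m=\m^2+J$. So $f$ is congruent modulo $J\m^2$ to a quadratic form in $\uz$ with coefficients in $K$. This form lies in $\m^3$, hence is zero. Thus $\m^3=J\m^2$. (For Gorenstein rings this equality goes back to Sally \cite{Sal80}.)
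\end{proof}

\begin{corollary}\label{cor:single}
Let $A=R/I$ be level of type $\tau$. In each case of Proposition \ref{prop:equal}, the module $I^\perp$ is $L_d^\tau$-admissible with respect to every general sequence, and $\deg H^j_\nn=s(A)+|\nn|-d$.
\end{corollary}

\begin{proof}
Let $\uz$ be general, let $H^1,\ldots,H^\tau$ be minimal generators of $\omega_A$, and put $s=s(A)=\sigma(A)$. Let $F$ be a non-trivial $K$-linear combination of $H_\nn^1,\ldots,H_\nn^\tau$. By the definition of $\sigma(A)$, we have $\deg F\le s+|\nn|-d$. On the other hand, $\uz^{\nn-\one}\circ F$ is a non-trivial combination of the $H^j_\one$, so it has degree $s$. Hence $\deg F=s+|\nn|-d$. Thus every $A/(\uz^\nn)$ is level, and Lemma \ref{lem:L} applies.
\end{proof}

We can now determine the range of validity of \cite[Theorem 4.14]{MT18}.

\begin{theorem}\label{thm:range}
Let $K$ be an infinite field, $0<d\le m$ and $\tau\ge1$. The following are equivalent:
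\begin{enumerate}
\item[(1)] $I\mapsto I^\perp$ is a one-to-one correspondence between the level quotients of $K[\![x_1,\ldots,x_m]\!]$ of dimension $d$ and type $\tau$ and the $L_d^\tau$-admissible submodules of $\D$;
\item[(2)] $\operatorname{char}K=0$, or $\tau=1$, or $m-d\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:L}, an $L_d^\tau$-admissible module is the inverse system of a level algebra of dimension $d$ and type $\tau$. So (1) says that every such algebra has an $L_d^\tau$-admissible inverse system. For $\tau=1$, the case of \cite{ER17}, this holds because each $A/(\uz^\nn)$ is Gorenstein, hence level. In the other two cases of (2) it holds by Corollary \ref{cor:single}. If (2) fails, Example \ref{ex:three} below shows that (1) fails.
\end{proof}

\begin{discussion}\label{disc}
The limit inverse systems of \cite[Definition 2.5 and Theorem 2.8]{ST19} are required to satisfy $\max_j\deg H^j_\nn=\socdeg A/(\uz)+|\nn|-d$ for all $\nn$. For a minimal reduction $(\uz)$, this forces $\socdeg A/(\uz)=\sigma(A)$. By Corollary \ref{cor:s}(a) we always have $\socdeg A/(\uz)\le s(A)$, and both examples below have $s(A)<\sigma(A)$. For them the requirement fails for every minimal reduction. It should therefore be read as a hypothesis on the pair $(A,\uz)$. Theorem \ref{thm:main} needs no such hypothesis.
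\end{discussion}

\section{Examples}\label{sec:ex}

In this section $p>0$. The first example completes the proof of Theorem \ref{thm:range}. It is the union of a complete intersection with $\sigma=s+1$ and a cone with $\sigma=s$, where $s$ is their common index of nilpotency.

\begin{example}[Codimension three]\label{ex:three}
Let $\tau\ge2$, and let $N\ge\max\{8,\tau\}$ be a power of $p$. Put $q=N^2$ and $s=8N-5$. In $R=K[\![x,y_1,y_2,y_3]\!]$ let $h=y_1^N+x^{N-2}y_3$ and
\[
I'=(y_2^{4N}-x^{3N}h,\ h^2,\ y_3^N),\qquad I''=(y_3,\ y_1^{\tau-1})+(y_1,y_2)^{s+1}.
\]
Put $A=R/(I'\cap I'')$. We prove the following.

\vskip 1mm
\emph{For every $d\ge1$, the ring $A[\![w_2,\ldots,w_d]\!]$ is level of dimension $d$ and type $\tau$. For every minimal reduction $(\uz)$ of its maximal ideal, its quotient by $(\uz^\nn)$ is not level for some $\nn$.}

\vskip 1mm
This ring is a quotient of $K[\![x_1,\ldots,x_m]\!]$ for every $m\ge d+3$. By Lemma \ref{lem:L}, its inverse system is then not $L_d^\tau$-admissible.

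\vskip 2mm
\noindent{\bf Step 1: the ring $A'=R/I'$.}
We have $A'/(x)=K[y_1,y_2,y_3]/(y_1^{2N},y_2^{4N},y_3^N)$. So $A'$ is a complete intersection, free over $P=K[\![x]\!]$ with basis
\[
y_1^iy_2^jy_3^l\qquad(i<2N,\ j<4N,\ l<N).
\]
Let $C=K[u,v]/(u^q,v^{8N})$ and $g=v^{4N}-u^N$. Define a $P$-algebra map $\pi\colon R\to C[\![x]\!]$ by
\[
\pi(y_1)=xu,\qquad\pi(y_2)=xv,\qquad\pi(y_3)=x^2g .
\]
Then $\pi(h)=x^Nv^{4N}$, and $g^N=v^{4q}-u^q=0$ because $N$ is a power of $p$. Hence $\pi(I')=0$. Let $\lambda\colon C[\![x]\!]\to P$ be the coefficient of $u^{q-1}v^{8N-1}$, so that
\[
\lambda\pi(y_1^iy_2^jy_3^l)=x^{i+j+2l}\lambda(u^iv^jg^l).
\]
Suppose that this is non-zero for a basis monomial. Comparing exponents of $v$ shows that $j=4N-1$, and that exactly one factor $v^{4N}$ is taken from $g^l$. Comparing exponents of $u$ gives $i+N(l-1)=N^2-1$, which forces $i=2N-1$ and $l=N-1$. For this monomial the value is $\pm(N-1)x^{8N-4}=\mp x^{s+1}$.

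Thus $\varphi=x^{-s-1}\lambda\pi$ belongs to $\omega_{A'}$. It generates $\omega_{A'}$, because modulo $x$ it is non-zero on the socle of the Gorenstein ring $A'/(x)$. By \eqref{eq:phi}, the corresponding family is
\[
H_n(f)=\text{the coefficient of $x^{s+n}$ in }\lambda\pi(f).
\]
The monomial $y_1^{q-1}y_2^{8N-1}$ has degree $s+q+3$, and $H_{q+3}$ takes the value $1$ on it. So
\begin{equation}\label{eq:jump}
\socdeg A'/(x^{q+3})\ge s+q+3 .
\end{equation}

\vskip 2mm
\noindent{\bf Step 2: the generic series of $H$.}
Let $\ell=t_0x+t_1y_1+t_2y_2+t_3y_3$, and let $f$ be a monomial of degree at least $s+1$. Then $(\ell^k\circ H_{k+1})(f)$ is the coefficient of $x^{s+k+1}$ in $\lambda\pi(\ell^kf)$. It vanishes if $\deg f>s+1$ or if $y_3$ divides $f$. Otherwise it equals
\[
\lambda\big((t_0+t_1u+t_2v)^ku^iv^j\big)\qquad\text{with }i+j\le s+1 .
\]
Since $q\ge8N$ is a power of $p$, we have $(t_1u+t_2v)^q=0$. So the argument of $\lambda$ has degree at most $(q-1)+(s+1)=q+8N-5$ in $u,v$. This is less than $q+8N-2$, and the value is again zero. Therefore $\deg\HH\le s$.

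Next take the monomial $f_0=y_1^{4N-5}y_2^{4N-1}y_3$ of degree $s$, and let $k=q-4N+4$. Then
\[
\lambda\pi(y_1^kf_0)=x^{q+4N}\lambda(u^{q-1}v^{4N-1}g)=x^{s+k+1}.
\]
So the coefficient of $t_1^k$ in $\HH(f_0)$ is $1$. In particular $\HH(f_0)\ne0$ and $\deg\HH=s$.

\vskip 2mm
\noindent{\bf Step 3: $A$ is level.}
The ring $A''=R/I''$ is free over $P$, with basis the $y_1^iy_2^j$ such that $i\le\tau-2$ and $i+j\le s$. The module $\omega_{A''}$ is generated by the coefficients of the $\tau-1$ monomials $y_1^iy_2^{s-i}$. In $A''$ we have $\m^{s+1}=x\m^s$, so $s(A'')\le r(A'')\le s$. Hence the generic series of these $\tau-1$ generators have degree at most $s$. Their parts of degree $s$ are linearly independent, as one sees at $t=0$. They vanish on $f_0$, since $y_3\in I''$. Together with $\HH$, they are $\tau$ polynomials of degree $s$ with linearly independent leading forms.

Since $h\in I''$, we have $I'+I''=I''+(y_2^{4N})$. This ideal is generated by monomials in the $y_i$, so $A'''=R/(I'+I'')$ is also free over $P$. Therefore the exact sequence
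\begin{equation}\label{eq:MV}
0\longrightarrow A\longrightarrow A'\oplus A''\longrightarrow A'''\longrightarrow0
\end{equation}
splits over $P$. It follows that $A$ is Cohen--Macaulay of dimension one and that $\omega_A=\omega_{A'}+\omega_{A''}$. By Propositions \ref{prop:series} and \ref{prop:generic}, $A$ is level of type $\tau$ with $s(A)=s$.

By row reduction, $d$ general linear forms in $x,y_1,y_2,y_3,w_2,\ldots,w_d$ generate an ideal $(a,w_2-b_2,\ldots,w_d-b_d)$, where $a$ and the $b_i$ are linear forms of $R$ and $a$ is general. The corresponding quotient of $A[\![w_2,\ldots,w_d]\!]$ is $A/(a)$. So $A[\![w_2,\ldots,w_d]\!]$ is level of type $\tau$ as well.

\vskip 2mm
\noindent{\bf Step 4: a quotient that is not level.}
Adjoin $w_2,\ldots,w_d$ to the four rings in \eqref{eq:MV}, keeping their names. They are Cohen--Macaulay of dimension $d$. Computing with the reduction $(x,w_2,\ldots,w_d)$, we get $\sigma(A')\ge s+1$ from \eqref{eq:jump}, and $\sigma(A'')\le r(A'')\le s$.

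Let $(\uz)$ be any minimal reduction of the maximal ideal of $A$. It is one for $A'$ and $A''$ too. By Lemma \ref{lem:sigma}, there is an $\nn$ such that the quotients $B,B',B''$ of $A,A',A''$ by $(\uz^\nn)$ satisfy
\[
\socdeg B\ge\socdeg B'\ge s+1+|\nn|-d>\socdeg B'' .
\]
The sequence $z_1^{n_1},\ldots,z_d^{n_d}$ is regular on $A'''$, so \eqref{eq:MV} gives an embedding $B\to B'\oplus B''$. If $B$ were level, its socle would map to zero in $B''$ and would embed in the socle of $B'$. This is impossible, since $B$ has type $\tau\ge2$ and $B'$ is Gorenstein.\qed
\end{example}

The second example shows that the failure also occurs for domains. It shows too that neither $p\ge r(A)-s(A)$ nor $s(A)\le2$ can be relaxed by one in Corollary \ref{cor:single}.

\begin{example}[Semigroup rings]\label{ex:semigroup}
\emph{There is a level numerical semigroup ring $A$ with $s(A)=3$ and $r(A)=p+4$ such that $A/(z^n)$ is not level for any minimal reduction $(z)$ and any $n>p+4$.}

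\vskip 1mm
Put $c=p+4$, $\nu=c+3$ and $e=2^\nu$. In $K[\![\xi]\!]$ let $x=\xi^e$, $P=K[\![x]\!]$, and $u_i=\xi^{4e+2^{i-1}}$ for $i\in\Omega=\{1,\ldots,\nu\}$. Then $u_i^2=x^4u_{i+1}$ for $i<\nu$, and $u_\nu^2=x^9$. For $S\subseteq\Omega$ put $u_S=\prod_{i\in S}u_i$. The exponents of the $u_S$ represent each class modulo $e$ exactly once. So $B=\bigoplus_SPu_S$ is a ring, and
\[
B/xB=K[u_1,\ldots,u_\nu]/(u_1^2,\ldots,u_\nu^2).
\]
Define $\delta$ by the table
\[
\begin{array}{c|cccccccc}
j&0&1&2,\ldots,c-2&c-1&c&c+1&c+2&c+3\\ \hline
\delta(j)&0&1&2&3&4&1&2&3
\end{array}
\]
and put $b_S=x^{\delta(|S|)}u_S$ and $A=\bigoplus_SPb_S$.

We have $\delta(i+j)\le\delta(i)+\delta(j)$ whenever $i+j\le\nu$. Indeed, for $i,j\ge1$ the right side is at least $2$, it equals $2$ only if $i+j\in\{2,c+2\}$, and it equals $4$ if $i+j=c$. Moreover $x^4B\subseteq A$, and $b_Sb_{S'}\in x^6B\subseteq xA$ when $S$ meets $S'$. So $A$ is a numerical semigroup ring.

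Let $V=x^{-1}\m$, a $P$-submodule of $B$ containing $1$. Its image in $B/xB$ is spanned by $1$, the $u_i$, and the $u_S$ with $|S|=c+1$. Hence $V^c=B$ by Nakayama's lemma. So $\m^k=x^kB$ for $k\ge c$, the ideal $(x)$ is a minimal reduction, and $r(A)\le c$. On the other hand, the image of $V^{c-1}$ in $B/xB$ has no component of degree $c$. Since $\delta(j)\le3$ for $j\ne c$, this gives $x^3V^{c-1}\subseteq A$.

Let $y=xw\in\m$. Then $w^p\in K+xB$, so $w^k\in V^{p-1}+xB$ for every $k\ge0$. As $p+3=c-1$, we obtain
\[
y^k\m^4\subseteq x^{k+4}(V^{c-1}+xB)\subseteq x^{k+1}A .
\]
In particular $\m^4\subseteq(x)$, and $s(A)\le3$ by Corollary \ref{cor:s}(a).

The ring $A/(x)$ has basis $\{b_S\}$, and its socle is spanned by monomials. In it, $b_Sb_{S'}=b_{S\cup S'}$ if $S$ and $S'$ are disjoint and $\delta(|S|)+\delta(|S'|)=\delta(|S\cup S'|)$. All other products are zero. By the table, the socle is spanned by $b_\Omega$ and the $b_S$ with $|S|=c$. Each of these elements factors as $b_S=b_{\{i\}}b_{\{j\}}b_{S\setminus\{i,j\}}$, so it lies in $\m^3$. Thus $A/(x)$ is level of socle degree $3$. By Corollary \ref{cor:s}, $A$ is level and $s(A)=3$. In the fraction field of $A$, the description of the socle reads
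\begin{equation}\label{eq:colon}
A:\m=A+Kx^2u_\Omega+\sum_{|S|=c}Kx^3u_S .
\end{equation}

Now let $(z)$ be any minimal reduction and $n>c$. From $\m^{k+1}=z\m^k$ for $k\gg0$ we get $zB=xB$. Suppose that $A/(z^n)$ is level, of socle degree $k$. Then $k\ge n-1\ge c$, and $z^n(A:\m)=\m^k+(z^n)$. Dividing by $z^n$ gives
\[
A:\m=x^{k-n}B+A .
\]
Since $x^2u_\Omega\in A:\m$, we must have $k-n\le2$. Then $x^2u_S\in A:\m$ for $|S|=c$, contrary to \eqref{eq:colon}. So $A/(z^n)$ is not level.

Finally, Corollary \ref{cor:single} and Lemma \ref{lem:L} force $p<r(A)-3$. Together with $r(A)\le c$ this gives $r(A)=p+4$.\qed
\end{example}

\end{document}
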